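\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\Large Decomposition of Polygons via Their Two Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gao and Lauder proved that deciding whether an integral polygon
decomposes as a Minkowski sum is NP-complete, and that the problem has a
pseudo-polynomial time algorithm. We give a simpler, self-contained proof,
with the same time bounds. A polygon is decomposable exactly when its
lower and upper boundary arcs have a non-trivial subset sum in common.
Moreover, each arc has at most twice as many subset sums as the polygon has
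integral points. Both facts follow from one formula for the support
function. The algorithm then lists the two sets of sums and compares them.
The same lists count and construct all summands.
\end{abstract}

\section{Introduction}\label{sec-intro}

Minkowski sums of integral polygons arise whenever polynomials in two
variables are multiplied. By a result of Ostrowski \cite{Ost21}, the Newton
polytope of a product is the sum of the Newton polytopes of the factors.
Gao \cite{Gao01} used this to derive absolute irreducibility from
indecomposability of the polytope, and Gao and Lauder \cite{GL01} then
determined the complexity of the planar problem. Their main result is that
decomposability of an integral polygon is NP-complete, yet can be decided
in $O(tmN)$ vector operations. Here $t$ is the number of integral points in
the polygon, $m$ the number of edges, and $N$ the largest number of
integral points on one edge. They also showed how to count and recover the
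summands. Further algorithms were studied by Emiris and Tsigaridas
\cite{ET06}, and approximate decomposition through two-dimensional subset
sum by Emiris, Karasoulou and Tzovas \cite{EKT16}. Our purpose is to prove
all the statements of Gao and Lauder just described by a simpler argument.

The proof in \cite{GL01} treats the boundary as one closed path. It
identifies summands with closed paths in the same edge directions, using a
quoted theorem on the faces of a Minkowski sum. Its algorithm enumerates
the integral points of the polygon and searches for such a path among them,
with separate rules to exclude the two trivial summands. A further
argument, which slides a summand into the polygon, shows that confining
the search to these points loses nothing.

We instead cut the boundary into two arcs, each pointing into a half-plane.
Along such an arc the maximum of a linear function can be written down
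explicitly, and this formula replaces both the theorem on faces and the
sliding argument. A reflection then shows that the subset sums of an arc
are few, so the search does not have to be confined at all. What remains of
the algorithm is the single rule $X\leftarrow X\cup(X+a)$. It enumerates no
points of the polygon, makes no test of membership in the polygon, and
needs no rule for trivial summands. The hardness proof also loses its
convexity check, since any two arcs with the same sum form a polygon.

Several ingredients are old. The link with subset sums is due to
\cite{GL01}, and our reduction from {\sc Partition} is a variant of theirs.
Adding polygons by merging their edges is classical
\cite[Chapter 13]{BCKO08}. For a single arc this goes back to Dumas
\cite{Dum06}, and our formula is in essence the factorization of a convex
tropical polynomial into linear factors (see \cite{KR05}). The update rule
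is Bellman's \cite{Bel57}, and comparing two sorted lists of subset sums is
a device of Horowitz and Sahni \cite{HS74}. Our contribution is the
division into two arcs together with the bound of Lemma~\ref{lem-size},
for which we know no earlier source. Apart from the definition of the
problem, the proof takes from the literature only the NP-completeness of
{\sc Partition} and the fact that a point outside a polygon can be
separated from it by a line.

Section~\ref{sec-prel} fixes notation and proves the formula.
Section~\ref{sec-crit} derives the criterion and the bound.
Section~\ref{sec-decomp} has two parts: Section~\ref{sec-decide} proves
NP-completeness and gives the decision algorithm, and
Section~\ref{sec-count} counts and constructs summands.
Section~\ref{sec-appl} recovers the irreducibility test for polynomials.

\section{Polygons and their arcs}\label{sec-prel}

\subsection{Background geometry}

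By a {\em polygon} we mean the convex hull of a non-empty finite subset of
$\Z^2$, so segments and points are included. If
$P=Q+R=\{q+r: q\in Q,\ r\in R\}$ for polygons $Q$ and $R$, these are called
{\em summands} of $P$. We call $P$ {\em decomposable} if it has such an
expression in which neither $Q$ nor $R$ is a point. Summands are counted up
to translation.

The {\em support function} of $P$ is $h_P(u)=\max_{x\in P}u\cdot x$, where
$u=(u_1,u_2)\in\R^2$. Clearly $h_{Q+R}=h_Q+h_R$. By separation, $x\in P$ if
and only if $u\cdot x\le h_P(u)$ for all $u$, and by continuity it is enough
to consider $u_2\ne0$. In particular the values of $h_P$ at these $u$
determine $P$.

Order the plane lexicographically. The least point of $Q+R$ is the sum of
the least points of $Q$ and $R$, so we may and do translate every polygon
to have least point $0$. A {\em step} is a vector $a=(a_1,a_2)\in\Z^2$ with
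$a>0$ and $\gcd(a_1,a_2)=1$. It is determined by its slope $a_2/a_1$, where
the vertical step $(0,1)$ has slope $+\infty$. For a finite multiset $A$ of
steps, $\Sigma(A)$ denotes the set of sums of its submultisets, including
the empty sum $0$.

\subsection{The computational problem}

Going clockwise around a polygon $P$ with more than one point, write its
edge vectors as $n_1e_1,\ldots,n_me_m$, where each $n_i$ is a positive
integer and $e_i\in\Z^2$ has coprime coordinates. (A segment has two
opposite edges.) This is the {\em edge sequence} of $P$.

\begin{problem}[{\sc PolyDecomp}]
Given the edge sequence of $P$, written in binary, decide whether $P$ is
decomposable.
\end{problem}

Throughout, $t=|P\cap\Z^2|$, $N=1+\max n_i$, and $b=n_1+\cdots+n_m\le mN$.

\subsection{Some preliminary results}

Let $d$ be the greatest point of a polygon $P$. The boundary leads from $0$
to $d$ in two ways, anticlockwise along the {\em lower arc} and clockwise
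along the {\em upper arc}. The arcs coincide if $P$ is a segment or a point.
Their integral points cut them into steps. Let $A$ be the multiset of steps
of the lower arc and $B$ that of the upper arc; each has sum $d$. These can
be read off the edge sequence: an edge with $e_i>0$ gives $n_i$ copies of
$e_i$ in $B$, and an edge with $e_i<0$ gives $n_i$ copies of $-e_i$ in $A$.

\begin{lemma}\label{lem-arcs}
The map $P\mapsto(A,B)$ is a bijection from polygons to pairs of finite
multisets of steps with equal sums.
\end{lemma}

\begin{proof}
By convexity the lower arc takes its steps in order of increasing slope and
the upper arc in order of decreasing slope, so $(A,B)$ determines $P$.
Conversely, given $A$ and $B$ with the same sum $d$, lay them out from $0$
in these two orders. The first path is convex and so lies on or below the
chord $[0,d]$. The second is concave and lies on or above it. (If $d_1=0$,
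both paths equal the chord.) They are therefore the lower and upper arcs of
a polygon. A step has no integral point between its ends, so cutting these
arcs returns $A$ and $B$.
\end{proof}

We write $P(A,B)$ for this polygon, and $z^+$ for $\max(z,0)$. The next
formula is the basis of everything that follows.

\begin{lemma}\label{lem-formula}
If $P=P(A,B)$ then, summing with multiplicities,
\[
h_P(u)=\sum_{a\in A}(u\cdot a)^+\quad\mbox{for }u_2<0,
\qquad
h_P(u)=\sum_{a\in B}(u\cdot a)^+\quad\mbox{for }u_2>0.
\]
\end{lemma}

\begin{proof}
Let $u_2<0$. Moving a point $x$ downwards increases $u\cdot x$, so the
maximum over $P$ is attained on the lower arc, and hence at a partial sum
of its steps. A step $a$ has $u\cdot a>0$ exactly when its slope is less
than $-u_1/u_2$. These steps come first on the arc, so the largest partial
sum of the numbers $u\cdot a$ is the sum of the positive ones. For $u_2>0$
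use the upper arc, on which the steps of slope greater than $-u_1/u_2$
come first.
\end{proof}

\section{Decomposable polygons}\label{sec-crit}

In this section $P=P(A,B)$, and $d$ is the common sum of $A$ and $B$. We
draw two consequences from Lemma~\ref{lem-formula}. The first describes the
summands.

\begin{theorem}\label{thm-crit}
The summands of $P$ are the polygons $P(A',B')$ for which $A'\subseteq A$
and $B'\subseteq B$ have equal sums. Hence $P$ is decomposable if and only
if $\Sigma(A)\cap\Sigma(B)$ contains a point other than $0$ and $d$.
\end{theorem}

\begin{proof}
The sums in Lemma~\ref{lem-formula} are additive under the union $\uplus$
of multisets, in which multiplicities add. Comparing support functions
gives
\[
P(A',B')+P(A'',B'')=P(A'\uplus A'',\,B'\uplus B'').
\]
By Lemma~\ref{lem-arcs}, the expressions $P=Q+R$ thus correspond to the
splittings $A=A'\uplus A''$, $B=B'\uplus B''$ in which $A'$ and $B'$ have the
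same sum $x$. The greatest points of $Q$ and $R$ are $x$ and $d-x$. So $Q$
is a point exactly when $x=0$, and $R$ is a point exactly when $x=d$.
\end{proof}

The second consequence is that the two sets in this criterion are small.

\begin{lemma}\label{lem-size}
Each of $\Sigma(A)$ and $\Sigma(B)$ has at most $2t$ points.
\end{lemma}

\begin{proof}
If $d_1=0$ then $P$ is the segment $[0,d]$ and contains both sets, so assume
$d_1>0$. Every $x\in\Sigma(A)$ has $0\le x_1\le d_1$, so the vertical line
through $x$ meets the chord $[0,d]\subseteq P$ at a point $c$. Suppose that
$x$ is on or below the chord. Then
\[
u\cdot x\le\sum_{a\in A}(u\cdot a)^+=h_P(u)\quad\mbox{for }u_2<0,
\qquad
u\cdot x\le u\cdot c\le h_P(u)\quad\mbox{for }u_2>0,
\]
and so $x\in P$. Now the reflection $x\mapsto d-x$ preserves $\Sigma(A)$, by
taking complements, and exchanges the two sides of the chord. Therefore at
least half of the points of $\Sigma(A)$ are on or below the chord, and
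these are integral points of $P$. For $B$, exchange the roles of below and
above.
\end{proof}

\section{Decomposing polygons}\label{sec-decomp}

No more geometry is needed. We first treat the decision problem and then
the problem of finding all summands.

\subsection{Testing decomposability}\label{sec-decide}

\begin{proposition}\label{prop-np}
The problem {\sc PolyDecomp} is {\em NP}-complete.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-crit}, the multiplicities of $A'$ and $B'$, written in
binary, form a certificate. One checks that the two sums agree and differ
from $0$ and $d$.

The NP-complete problem {\sc Partition} \cite{GJ79} asks whether positive
integers $s_1,\ldots,s_r$ with total $\sigma$ have a subfamily with sum
$\sigma/2$. Put $n=r+2$ and
$(c_1,\ldots,c_n)=(2s_1,\ldots,2s_r,-\sigma,-\sigma)$. Let
\[
A=\{(1,c_1),\ldots,(1,c_n)\},\qquad B=\{n\mbox{ copies of }(1,0)\}.
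\]
Both consist of steps and have sum $(n,0)$, so they define a polygon, which
is two-dimensional since $A\ne B$. Its edge sequence is found in polynomial
time by sorting the $c_j$ and grouping equal ones. As
$\Sigma(B)=\{(k,0):0\le k\le n\}$, Theorem~\ref{thm-crit} says that this
polygon is decomposable if and only if some non-empty proper subfamily of
the $c_j$ has sum zero. Such a subfamily must use $-\sigma$ exactly once, so
it exists if and only if some subfamily of the $s_i$ has sum $\sigma/2$.
\end{proof}

The algorithm is the criterion of Theorem~\ref{thm-crit}, applied as it
stands.

\begin{algorithm}[ArcDecomp]\label{alg-decide}\mbox{}\\
{\it Input:} The edge sequence of a polygon $P$.\\
{\it Output:} ``Decomposable'' or ``Indecomposable''.

\medskip\noindent
{\it Step 1:} Read off the multisets $A$ and $B$.

\medskip\noindent
{\it Step 2:} Starting from $X=\{0\}$, replace $X$ by $X\cup(X+a)$ for each
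$a\in A$, counted with multiplicity. Form $Y$ from $B$ in the same way.

\medskip\noindent
{\it Step 3:} Answer ``Decomposable'' if $|X\cap Y|>2$, and
``Indecomposable'' if not.
\end{algorithm}

\begin{theorem}\label{thm-decide}
Algorithm~\ref{alg-decide} is correct and uses $O(tb)$, hence $O(tmN)$,
vector operations.
\end{theorem}

\begin{proof}
Step 2 produces $X=\Sigma(A)$ and $Y=\Sigma(B)$. Both contain the distinct
points $0$ and $d$, so the answer is correct by Theorem~\ref{thm-crit}.
There are $|A|+|B|=b$ updates. The sets only grow, so by
Lemma~\ref{lem-size} they never have more than $2t$ points. Each update, and
also Step 3, thus costs $O(t)$ operations.
\end{proof}

\noindent{\bf Remark.} As in \cite{GL01}, we have counted the insertion of a
point into a set as one vector operation. This convention hides nothing
here. Keep $X$ and $Y$ as lexicographically sorted lists. Translation
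preserves the order, so each update, and Step 3, is one merge of two sorted
lists and takes $O(t)$ additions and comparisons of vectors. The bound is
therefore independent of the shape of $P$. An algorithm that first lists
$P\cap\Z^2$ needs some care on this point: the triangle with vertices
$(0,0)$, $(L,1)$, $(L+1,1)$ has $t=3$, but a scan along vertical lines
visits $L+2$ of them.

\subsection{Counting and constructing summands}\label{sec-count}

Let $\alpha(x)$ and $\beta(x)$ be the numbers of submultisets of $A$ and of
$B$ with sum $x$. To obtain all summands it is enough to carry these
numbers along in Step 2.

\begin{theorem}\label{thm-count}
The number of summands of $P$, the trivial ones included, is
$\sum_x\alpha(x)\beta(x)$. It can be computed in $O(tmN)$ operations on
vectors and on integers at most $N^m$. After this computation the summands
can be listed without repetition in $O(m)$ operations each.
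\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{thm-crit} and Lemma~\ref{lem-arcs}.
Let $A$ have distinct steps $g_1,\ldots,g_r$ with multiplicities
$\ell_1,\ldots,\ell_r$, and let $\alpha_i(x)$ count the submultisets with sum
$x$ that use only $g_1,\ldots,g_i$. Then $\alpha_0$ is $1$ at the origin and
$0$ elsewhere, $\alpha_r=\alpha$, and
\[
\alpha_i(x)=\sum_{k=0}^{\ell_i}\alpha_{i-1}(x-kg_i).
\]
Store the non-zero values of $\alpha_i$ in a list sorted by $x$. By
Lemma~\ref{lem-size} it has at most $2t$ entries, and it is obtained by
merging $\ell_i+1\le N$ translates of the preceding list. Do the same for
$B$. There are $m$ such stages in all, and one last merge gives the sum. No
count exceeds $\prod_{i=1}^m(n_i+1)\le N^m$.

While merging, record at each entry $x$ of stage $i$ the values $k$ that
contribute to it, each with a pointer to the entry $x-kg_i$ of stage $i-1$.
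Every chain of pointers continues to stage $0$, and the chains from the
entry $x$ of stage $r$ correspond bijectively to the submultisets
$A'\subseteq A$ with sum $x$. The same holds for $B$. For each $x$ in
$\Sigma(A)\cap\Sigma(B)$, run through the pairs of chains by depth-first
search. There are no dead ends, so each pair costs $O(m)$ operations and
gives the edges of a new summand $P(A',B')$.
\end{proof}

The counts have $O(m\log N)$ bits. They undergo $O(tmN)$ additions and at
most $2t$ multiplications, so the arithmetic on them costs $O(tm^2N)$ bit
operations up to logarithmic factors, as in \cite{GL01}.

\section{Applications to polynomials}\label{sec-appl}

The irreducibility test of \cite{GL01} carries over with the same cost. Let
$f$ be a polynomial in two variables over any field, of total degree
$n\ge1$ and divisible by neither variable. Its Newton polytope $P_f$ is the
convex hull of the exponent vectors of its terms, and Ostrowski's result
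\cite{Ost21} is the identity $P_{gh}=P_g+P_h$. No non-constant factor of $f$
is a monomial. So if $P_f$ is indecomposable then $f$ is absolutely
irreducible, which is the criterion of \cite{Gao01}.

Before translation $P_f$ lies in $[0,n]^2$, so $t\le(n+1)^2$. Every step
changes some coordinate by at least $1$, and each coordinate varies by at
most $2n$ in total around the boundary, so $b\le4n$. Thus
Algorithm~\ref{alg-decide} checks the criterion in $O(n^3)$ vector
operations.

\section{Conclusion}

The support function of a polygon is a sum over the steps of its lower arc
in downward directions, and over the steps of its upper arc in upward
directions. Additivity of these sums gives the criterion for
decomposability, and with it NP-completeness. The same sums and one
reflection give the bound $2t$, and with it the running time. The argument
depends on ordering the steps by slope and is therefore planar. It leaves
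untouched the questions on polytopes of higher dimension raised in
\cite{GL01}.

\end{document}
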